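\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title{A short proof of the spectral extremal theorem for outerplanar and planar $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
If the faces of a plane graph, or the interior faces of an outerplane graph, are all bounded by $k$-cycles, then their vertex sets form a $k$-uniform hypergraph. Liu and O determined which of these hypergraphs have maximum spectral radius when the order $n$ is large. The maximizers come from the fan in the outerplanar case, from $K_2+P_{n-2}$ in the planar case with $k=3$, as conjectured by Ellingham, Lu and Wang, and from balanced theta graphs in the planar case with $k\ge4$. In this paper, we give a short self-contained proof of the whole theorem. The planar case with $k\ge4$ follows from Hall's theorem and the arithmetic--geometric mean inequality, and we obtain it for every admissible $n>k$. The other two cases rest on a common bound for the second largest coordinates of the faces.
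\end{abstract}

\section{Introduction}\label{sec:intro}

Two conjectures from the early 1990s describe the outerplanar and planar graphs of largest spectral radius. Cvetkovi\'c and Rowlinson~\cite{CR} proposed $K_1+P_{n-1}$ in the outerplanar case, where $+$ denotes the join. Boots and Royle~\cite{BR} and Cao and Vince~\cite{CV} proposed $K_2+P_{n-2}$ in the planar case. Both were proved for large $n$ by Tait and Tobin~\cite{TT}, and the remaining orders were settled by Lin and Ning~\cite{LN} and by Liu, Ning and Wang~\cite{LNW}. For $3$-uniform hypergraphs of large order, Ellingham, Lu and Wang~\cite{ELW} solved the outerplanar problem and conjectured the answer to the planar one. Liu and O~\cite{LO} proved this conjecture and solved both problems for every fixed uniformity. To our knowledge, theirs is the only proof so far. In this paper, we give a simpler one.

Let $k\ge3$. Following~\cite{LO}, we call a simple $2$-connected outerplane graph a \emph{$k$-angulation} if a $k$-cycle bounds each interior face; for such a graph, \emph{face} always means interior face. A simple $2$-connected plane graph is a \emph{closed $k$-angulation} if a $k$-cycle bounds each face, the outer one included. In both cases, the vertex sets of the faces of $G$ are the hyperedges of the \emph{face hypergraph} $\HH(G)$ on $V(G)$. Euler's formula gives $n=(k-2)f+2$ for a $k$-angulation with $f$ faces, and $2(n-2)=(k-2)t$ for a closed $k$-angulation with $t$ faces.

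The \emph{spectral radius} $\lambda(\HH)$ of a $k$-uniform hypergraph $\HH$ is that of its adjacency tensor~\cite{CD}. Equivalently,
\[
\lambda(\HH)=\max_{x\ge0,\ x\ne0}\ \frac{k\sum_{e\in E(\HH)}\prod_{v\in e}x_v}{\sum_vx_v^k}.
\]
A maximizing vector is a \emph{Perron vector}. By the Perron--Frobenius theorem for tensors~\cite{CD,FGH}, a Perron vector of a connected hypergraph, and so of any face hypergraph, is positive and satisfies
\begin{equation}\label{eq:eigen}
\lambda(\HH)\,x_v^{k}=\sum_{e\ni v}\ \prod_{u\in e}x_u\qquad\text{for every vertex }v.
\end{equation}

The \emph{shadow} of a hypergraph is the graph in which two vertices are adjacent when some hyperedge contains both. As in~\cite{ELW}, a $3$-uniform hypergraph is \emph{planar} if its shadow can be drawn in the plane with every hyperedge as a triangular face. For $k\ge4$, as in~\cite{LO}, the \emph{planar} $k$-uniform hypergraphs are the face hypergraphs of closed $k$-angulations.

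Three families appear in the theorem. The \emph{fan} $\FF_{k,f}$ is the $k$-angulation whose $f$ faces all pass through one vertex, its \emph{hub}. We write $D_N$ for the face hypergraph of the triangulation $K_2+P_N$, and call the two vertices of $K_2$ its hubs. For $k\ge4$, a \emph{balanced theta graph} consists of $t\ge3$ internally disjoint paths between two \emph{branch vertices}, where the numbers $p_1,\dots,p_t$ of internal vertices, in cyclic order, are positive and satisfy $p_i+p_{i+1}=k-2$ for all $i$ modulo $t$.

\begin{thm}\label{thm:main}
Fix $k\ge3$.
\begin{itemize}
\item[$(a)$] If $f$ is sufficiently large, then among the face hypergraphs of $k$-angulations on $(k-2)f+2$ vertices, the spectral radius is maximized only by $\HH(\FF_{k,f})$, up to isomorphism. The maximum $\lambda$ satisfies $4f-6\le\lambda^k\le4f-3$, so $\lambda=(4f)^{1/k}(1+o(1))$.
\item[$(b)$] If $n$ is sufficiently large, then among planar $3$-uniform hypergraphs on $n$ vertices, the spectral radius is maximized only by $D_{n-2}$, up to isomorphism.
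\item[$(c)$] Let $k\ge4$ and $n>k$, and suppose that $t=2(n-2)/(k-2)$ is an integer. Among planar $k$-uniform hypergraphs on $n$ vertices, the maximum spectral radius is $2^{1-2/k}t^{2/k}$, and the maximizers are exactly the face hypergraphs of balanced theta graphs. Up to isomorphism, there are $\lfloor(k-2)/2\rfloor$ of them if $t$ is even, and one if $t$ is odd. For $k=4$, the maximum is $\sqrt{2(n-2)}$ and the only maximizer is $\HH(K_{2,n-2})$.
\end{itemize}
\end{thm}

This is the theorem of Liu and O~\cite[Theorem~1.1]{LO}, with a sharper error term in $(a)$ and without their assumption in $(c)$ that $n$ is large when $k\ge5$.

Part $(c)$ needs no stability argument. We assign $k-2$ vertices to each face so that two vertices with the largest coordinates are never used and every other vertex is used twice. The arithmetic--geometric mean (AM--GM) inequality, applied once on each face, then gives the exact maximum. For $(a)$ and $(b)$, we show that the second largest coordinates of the faces sum to at most six times the sum of all coordinates. This bound yields one stability lemma for both parts, and it also controls the faces that miss the hubs. In $(a)$, each such face then lowers an explicit upper bound on $\lambda^k$ by almost $4$, while the fan is within $3$ of that bound. In $(b)$, such faces gain only a vanishing fraction of what the missing edges at the hubs lose. So we need neither the analysis of the optimal fan functional in~\cite{LO}, nor the edge flip, disc decomposition and path shortening used there for $k=3$.

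Several ingredients come from earlier work. From~\cite{LO} we keep the plan of stability followed by comparison in $(a)$ and $(b)$, the elementary Lemmas~\ref{lem:local} and~\ref{lem:augment}, and the idea of discarding vertices that share faces with too many heavy vertices. In $(b)$, we also keep their link-cycle estimate, their use of $K_{3,3}$, and their comparison of the two link paths, with an end term, against the path of $D_N$. Lemma~\ref{lem:assign} sharpens their assignment of multiplicity six~\cite[Lemma~2.5]{LO}. It is an instance of Hakimi's orientation theorem~\cite{Ha}, and a variant of the $2$-orientations of quadrangulations of de Fraysseix and Ossona de Mendez~\cite{FO}. Orientations have been used before to bound the spectral radius of planar graphs; see Hayes~\cite{Hay} and Dvo\v r\'ak and Mohar~\cite{DM}. Applying a weighted AM--GM inequality to each hyperedge is the method of Lu and Man~\cite{LM}. Everything we need from these sources is proved below.

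The tools are in Section~\ref{sec:def}. Parts $(a)$, $(c)$ and $(b)$ are proved, in this order, in Section~\ref{sec:main}, and Section~\ref{sec:remark} closes with two remarks. Standard facts on plane graphs can be found in Diestel~\cite{D}.

\section{Definitions and Tools}\label{sec:def}

We treat a face as a set of vertices and write $N(v)$ for the neighborhood of $v$ in the graph. A \emph{triangulation} is a closed $3$-angulation on at least four vertices. In a triangulation, the neighbors of $v$ in their cyclic order form the \emph{link cycle} of $v$. Different faces of a $k$-angulation, a triangulation or a balanced theta graph have different vertex sets, so for these graphs a sum over faces is a sum over hyperedges. Implied constants depend only on $k$.

\begin{lem}\label{lem:local}
Let $G$ be a $k$-angulation and $j=1$, or let $G$ be a triangulation, $k=3$ and $j=2$.
\begin{itemize}
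\item[$(i)$] No three faces have two vertices in common.
\item[$(ii)$] Given $j+1$ distinct vertices, at most $2k$ other vertices share a face with each of them.
\item[$(iii)$] In a $k$-angulation, the faces containing a vertex $h$ form a fan with hub $h$.
\end{itemize}
\end{lem}

\begin{proof}
In a triangulation, two vertices of a face span an edge of that face. This gives $(i)$, and $(ii)$ holds because $G$ contains no $K_{3,3}$.

The faces of a $k$-angulation are the nodes of its dual tree, whose edges correspond to the chords of the outer cycle. The faces at a vertex $v$ form a path $T_v$ in this tree, whose edges are the chords at $v$. For $u\ne v$, the intersection $T_u\cap T_v$ is empty or a path, and its only possible edge is the chord $uv$. This gives $(i)$. It also gives $(iii)$, since two faces that contain both $h$ and $v$ must be the two sides of the chord $hv$. For $(ii)$, suppose that $T_w$ meets both $T_u$ and $T_v$. If $T_u\cap T_v\ne\emptyset$, then $T_w$ meets $T_u\cap T_v$, by the Helly property of subtrees. Otherwise $T_w$ contains the node of $T_u$ nearest to $T_v$. In both cases, $w$ lies on one of at most two faces determined by $u$ and $v$.
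\end{proof}

\begin{lem}\label{lem:augment}
If $\HH$ maximizes the spectral radius among planar $3$-uniform hypergraphs on $n\ge4$ vertices, then $\HH=\HH(G)$ for a triangulation $G$.
\end{lem}

\begin{proof}
Draw the shadow with every hyperedge as a triangular face, and add edges for as long as the drawing stays simple and plane. The resulting graph $G$ is maximally plane, and hence a triangulation~\cite[Section~4.2]{D}. No edge can be added inside a triangular face, so $\HH\subseteq\HH(G)$. By extremality, a Perron vector of $\HH$ is also a Perron vector of $\HH(G)$. It is therefore positive, and an additional hyperedge in $\HH(G)$ would give $\lambda(\HH(G))>\lambda(\HH)$.
\end{proof}

The next lemma is the only tool for the upper bound in $(c)$.

\begin{lem}\label{lem:assign}
Let $h_1,h_2$ be distinct vertices of a closed $k$-angulation $G$. One can choose a set $\phi(F)\subseteq F\setminus\{h_1,h_2\}$ of size $k-2$ in each face $F$ so that every vertex other than $h_1,h_2$ is chosen for exactly two faces.
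\end{lem}

\begin{proof}
Let $G$ have $n$ vertices and $t$ faces. Its vertex--face incidence graph $I$ is simple, bipartite and planar. If $D$ is a set of edges of $I$ and $S$ is the set of their ends, then
\[
|D|\le2\,|S\setminus\{h_1,h_2\}|.
\]
Indeed, Euler's formula gives $|D|\le2|S|-4$ when $|S|\ge3$, and a single edge has a face as one end. Apply Hall's theorem with two copies of each node other than $h_1,h_2$. It assigns each edge of $I$ to one of its ends so that $h_1,h_2$ receive no edge and every other node receives at most two. Since $I$ has $kt=2(n-2+t)$ edges, every other node receives exactly two. Let $\phi(F)$ consist of those $v\in F$ that receive the edge $vF$.
\end{proof}

For a nonnegative vector $y$ on the vertices, let $s_F(y)$ be the second largest of the $k$ numbers $y_v$, $v\in F$, counted with multiplicity.

\begin{lem}\label{lem:second}
In a $k$-angulation or a triangulation, $\sum_Fs_F(y)\le6\sum_vy_v$ for every $y\ge0$.
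\end{lem}

\begin{proof}
For $\theta>0$, let $S=\{v:y_v>\theta\}$. Each face with $s_F(y)>\theta$ contains two vertices of $S$; join them by a curve inside that face. The curves form a plane multigraph on $S$, with multiplicities at most two by Lemma~\ref{lem:local}$(i)$. Hence $|\{F:s_F(y)>\theta\}|\le6\,|\{v:y_v>\theta\}|$. Integrate over $\theta$.
\end{proof}

Given $\lambda>0$ and a vector $z\ge0$, define the \emph{weight} of a face or hyperedge $F$ by $w(F)=\lambda^{-1}\prod_{v\in F}z_v$. In every hypergraph of spectral radius at most $\lambda$,
\begin{equation}\label{eq:test}
k\sum_Fw(F)\le\sum_vz_v^k\qquad\text{for all }z\ge0.
\end{equation}
Test vectors in this inequality give the lower bounds that we need.

\begin{prop}\label{prop:values}
Let $f,N\ge2$.
\begin{itemize}
\item[$(i)$] $\lambda(\HH(\FF_{k,f}))^k\ge4f-6$.
\item[$(ii)$] If $G$ is a balanced theta graph with $t$ faces, then $\lambda(\HH(G))\ge2^{1-2/k}t^{2/k}$.
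\item[$(iii)$] $\lambda(D_N)^3\ge16N-48$.
\end{itemize}
\end{prop}

\begin{proof}
In each part, let $\lambda$ be the spectral radius in question.

$(i)$ Give the hub the value $\lambda$. Put $z_v^k=1$ on its first and last neighbors, and $z_v^k=8$ on its other $f-1$ neighbors. Each face has $k-3$ further vertices; put $z_v^k=2$ on those of the two end faces, and $z_v^k=4$ on the rest. The end faces have weight $2$ and the others have weight $4$. So~\eqref{eq:test} reads $k(4f-4)\le\lambda^k+(8f-6)+(k-3)(4f-4)$.

$(ii)$ Put $z_v^k=t/2$ on the branch vertices, and $z_v=1$ on the other $t(k-2)/2$ vertices. Then~\eqref{eq:test} reads $kt(t/2)^{2/k}/\lambda\le kt/2$.

$(iii)$ Give the hubs the value $\lambda$ and the path vertices the value $4$. The $2(N-1)$ faces with exactly one hub have weight $16$, so $96(N-1)\le2\lambda^3+64N$.
\end{proof}

Now let $G$ and $j$ be as in Lemma~\ref{lem:local}, let $G$ have $n$ vertices, and put $\lambda=\lambda(\HH(G))$. We scale a Perron vector $z$ so that \emph{its largest coordinate is $\lambda$}, and put $x_v=z_v/\lambda\le1$. By~\eqref{eq:eigen},
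\begin{equation}\label{eq:total}
z_v^k=\sum_{F\ni v}w(F),\qquad\sum_vz_v^k=k\sum_Fw(F).
\end{equation}
List the vertices in nonincreasing order of their coordinates. The first $\lceil\log n\rceil$ of them are \emph{heavy} and form the set $L$. A vertex outside $L$ is \emph{ordinary} if it shares faces with at most $j$ heavy vertices, and $O$ is the set of ordinary vertices. A face is \emph{main} if it consists of one heavy vertex and $k-1$ ordinary ones. Our stability lemma says that the other faces are negligible.

\begin{lem}\label{lem:main}
If $G$ has at most $\lambda^k$ faces, then, as $n\to\infty$,
\[
\lambda^k\sum_{h\in L}x_h^k\le k\sum_{F\text{ main}}w(F)-\sum_{v\in O}z_v^k+o(\lambda^k).
\]
\end{lem}

\begin{proof}
By~\eqref{eq:total}, it is enough to show that the faces that are not main have total weight $o(\lambda^k)$. Every face satisfies
\begin{equation}\label{eq:face}
w(F)\le\bigl(\max_{v\in F}x_v\bigr)\,s_F(z)^{k-1}.
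\end{equation}
Put $W=\sum_vz_v^k$. By~\eqref{eq:total}, \eqref{eq:face}, H\"older's inequality and Lemma~\ref{lem:second} with $y_v=z_v^k$,
\[
\frac Wk\le\sum_Fs_F(z)^{k-1}\le\lambda\Bigl(\sum_Fs_F(z)^k\Bigr)^{(k-1)/k}\le\lambda(6W)^{(k-1)/k}.
\]
Hence $W=O(\lambda^k)$ and $\sum_Fs_F(z)^{k-1}=O(\lambda^k)$. Every $v\notin L$ has $x_v^k\le W/(\lambda^k|L|)=o(1)$, so by~\eqref{eq:face} the faces missing $L$ have total weight $o(\lambda^k)$.

Any other face that is not main contains a heavy vertex and a second vertex outside $O$. By Lemma~\ref{lem:local}$(ii)$, only $O(\log^3n)$ vertices lie outside $O$. By Lemma~\ref{lem:local}$(i)$, there are thus $O(\log^4n)$ such faces, each of weight at most $\lambda^{k-1}$. Their total weight is $o(\lambda^k)$, because $\lambda^k\ge(n-2)/(k-2)$.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{The outerplanar problem}\label{sec:outer}

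Among the finitely many $k$-angulations with $f$ faces, choose $G$ to maximize $\lambda=\lambda(\HH(G))$, and let $f\to\infty$. Proposition~\ref{prop:values}$(i)$ gives $\lambda^k\ge4f-6$, so Lemma~\ref{lem:main} applies, and we keep its notation. Let $a$ be the first vertex in the list, so that $z_a=\lambda$, and put $\delta=\max_{v\ne a}x_v$.

For distinct vertices $h,v$, let $d_h(v)$ count the faces containing both. For a face $F\ni h$, put $\gamma_h(F)=\prod_{v\in F\setminus\{h\}}d_h(v)$. If $h$ lies on $d$ faces, then by Lemma~\ref{lem:local}$(iii)$ these products are $2,4,\dots,4,2$ when $d\ge2$, and the single product is $1$ when $d=1$. Thus
\begin{equation}\label{eq:gamma}
\gamma_h(F)\le4,\qquad\sum_{F\ni h}\gamma_h(F)\le4d-3.
\end{equation}
For any $\theta>0$, the AM--GM inequality, applied to the $k$ terms on the right, gives
\begin{equation}\label{eq:fan}
kw(F)\le k\prod_{v\in F\setminus\{h\}}z_v\le\frac{\gamma_h(F)}{\theta^{k-1}}+\sum_{v\in F\setminus\{h\}}\frac{\theta z_v^k}{d_h(v)}.
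\end{equation}

\setcounter{claim}{0}
\begin{claim}\label{cl:stab}
$\delta\to0$.
\end{claim}

\begin{proof}
Sum~\eqref{eq:fan} over the main faces, with $\theta=1$ and with $h$ the heavy vertex of the face. An ordinary vertex $v$ shares faces with at most one heavy vertex, so $z_v^k$ has total coefficient at most one. Lemma~\ref{lem:main} now gives $\lambda^k(1+\delta^k)\le4f+o(\lambda^k)$, and $4f\le\lambda^k+6$.
\end{proof}

\begin{claim}\label{cl:loss}
If exactly $r$ faces miss $a$, then $\lambda^k\le4f-3-(4-o(1))\,r$.
\end{claim}

\begin{proof}
Let $X$ be the union of these $r$ faces, and put $\eta=6k\delta=o(1)$. By~\eqref{eq:face}, each of them has $w(F)\le\delta\,(1+s_F(z)^k)$. Apply Lemma~\ref{lem:second} with $y_v=z_v^k$ on $X$ and $y_v=0$ elsewhere to get
\[
k\sum_{F\not\ni a}w(F)\le k\delta r+\eta\sum_{v\in X}z_v^k.
\]
For each of the $f-r$ faces at $a$, use~\eqref{eq:fan} with $h=a$. Take $\theta=1-\eta$ if the face meets $X$, and $\theta=1$ otherwise. By Lemma~\ref{lem:local}$(i)$, at most $2|X|\le2kr$ of these faces meet $X$, so~\eqref{eq:gamma} gives
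\[
k\sum_{F\ni a}w(F)\le4(f-r)-3+8kr\bigl((1-\eta)^{1-k}-1\bigr)+\sum_{v\ne a}z_v^k-\eta\sum_{v\in X}z_v^k.
\]
Add the two inequalities. By~\eqref{eq:total}, their left sides sum to $\lambda^k+\sum_{v\ne a}z_v^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
Claim~\ref{cl:loss} and $\lambda^k\ge4f-6$ give $(4-o(1))\,r\le3$. For large $f$, this forces $r=0$. Hence $G$ is the fan with hub $a$, and $4f-6\le\lambda^k\le4f-3$.
\end{proof}

\subsection{The planar problem for $k\ge4$}\label{sec:pk4}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(c)$]
Let $G$ be a closed $k$-angulation on $n>k$ vertices, so that it has $t\ge3$ faces, and put $\mu=2^{1-2/k}t^{2/k}$. Here we take a Perron vector $x$ with $\sum_vx_v^k=1$. Let $h_1,h_2$ carry its two largest coordinates, put $M=x_{h_1}^k+x_{h_2}^k$, and take the sets $\phi(F)$ from Lemma~\ref{lem:assign}. Since $\mu^k=t^22^{k-2}$, the AM--GM inequality gives, for every face $F$,
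\begin{equation}\label{eq:theta}
\frac k\mu\prod_{v\in F}x_v\le\sum_{v\in F\setminus\phi(F)}\frac{x_v^k}t+\sum_{v\in\phi(F)}\frac{x_v^k}2\le\frac Mt+\sum_{v\in\phi(F)}\frac{x_v^k}2.
\end{equation}
Over the $t$ faces, the right sides sum to $M+\sum_{v\ne h_1,h_2}x_v^k=1$. Hence $\lambda(\HH(G))\le\mu$. Every balanced theta graph attains this bound, by Proposition~\ref{prop:values}$(ii)$.

Suppose that $\lambda(\HH(G))=\mu$. Then both inequalities in~\eqref{eq:theta} are equalities for every $F$. So $x_v^k=M/2$ on $F\setminus\phi(F)$, and $x_v^k=M/t<M/2$ on $\phi(F)$. Every vertex other than $h_1,h_2$ belongs to some set $\phi(F)$ and thus has the smaller value. It follows that $F\setminus\phi(F)=\{h_1,h_2\}$ for every $F$. Therefore $h_1,h_2$ lie on all $t$ faces, while every other vertex lies on exactly two faces and has degree two. Being $2$-connected, $G$ consists of $t$ internally disjoint paths from $h_1$ to $h_2$. Their numbers of internal vertices satisfy $p_i+p_{i+1}=k-2$, and so $p_{i+2}=p_i$. If $p_i=0$, then paths $i$ and $i+2$, which are distinct since $t\ge3$, would be parallel edges. Thus $G$ is a balanced theta graph.

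Finally, we count the maximizers. If $t$ is odd, then $k$ is even because $(k-2)t=2(n-2)$, and the only solution is $p_i=(k-2)/2$ for all $i$. If $t$ is even, then up to a cyclic shift the solutions are $p,k-2-p,p,k-2-p,\dots$ with $1\le p\le\lfloor(k-2)/2\rfloor$. The hypergraph determines $p$: the internal vertices are those in exactly two hyperedges, and two of them lie in the same hyperedges exactly when they lie on the same path. For $k=4$, we have $t=n-2$ and every $p_i=1$, so $G=K_{2,n-2}$.
\end{proof}

\subsection{The planar problem for $k=3$}\label{sec:p3}

Take a planar $3$-uniform hypergraph on $n=N+2$ vertices with maximum spectral radius $\lambda$, and let $n\to\infty$. By Lemma~\ref{lem:augment}, it is $\HH(G)$ for a triangulation $G$, which has $3N$ edges and $2N$ faces. Proposition~\ref{prop:values}$(iii)$ gives $\lambda^3\ge16N-48$, so Lemma~\ref{lem:main} applies, and we return to its notation. Let $a,b$ be the first two vertices in the list, so that $x_a=1$, and put
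\[
\beta=x_b,\qquad U=V(G)\setminus\{a,b\},\qquad\delta=\max_{u\in U}x_u.
\]

\setcounter{claim}{0}
\begin{claim}\label{cl:3stab}
We have $\beta\to1$ and $\delta\to0$. For large $n$, some common neighbor $v_*$ of $a$ and $b$ satisfies $3(1+\beta)z_{v_*}^2-z_{v_*}^3\ge1$.
\end{claim}

\begin{proof}
For $u\in O$, put $\alpha_u=\sum_{h\in L\cap N(u)}x_h$. This sum has at most two terms, so $\alpha_u\le1+\beta$. A main face $huv$ with $h\in L$ has weight $x_hz_uz_v\le x_h(z_u^2+z_v^2)/2$, and each edge $hu$ lies on two faces. Thus Lemma~\ref{lem:main} gives
\[
\lambda^3\bigl(1+\beta^3+\delta^3-o(1)\bigr)\le\sum_{u\in O}(3\alpha_uz_u^2-z_u^3).
\]
Let $v_*$ give the largest term on the right. There are at most $n$ terms, $\lambda^3\ge(16-o(1))n$, and $\max_{q\ge0}(3\alpha q^2-q^3)=4\alpha^3$ for $\alpha\ge0$. Therefore
\[
16(1+\beta^3+\delta^3)-o(1)\le3\alpha_{v_*}z_{v_*}^2-z_{v_*}^3\le4\alpha_{v_*}^3\le4(1+\beta)^3.
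\]
Since $16(1+\beta^3)-4(1+\beta)^3=12(1+\beta)(1-\beta)^2$, we get $\beta\to1$ and $\delta\to0$. All four expressions in the display then tend to $32$, and $\alpha_{v_*}\to2$. If $v_*$ were not adjacent to both $a$ and $b$, we would have $\alpha_{v_*}\le1+\delta$. So for large $n$ it is adjacent to both, and $\alpha_{v_*}=1+\beta$.
\end{proof}

From here on, $n$ is so large that $v_*$ exists, $\beta\ge1/2$ and $\delta<1/324$. Put
\[
C=N(a)\cap N(b),\qquad X=U\setminus C,\qquad S=\sum_{F\subseteq U}w(F),\qquad T=\sum_{u\in X}(1+z_u^3).
\]
Extremality will bound $S$ from below in terms of $T$, and planarity will bound it from above.

\begin{claim}\label{cl:3lower}
$S\ge T/9$, and the inequality is strict if $ab\notin E(G)$.
\end{claim}

\begin{proof}
Put $\tau=\beta\lambda/(1+\beta)\ge\lambda/3$. For a sequence $Q=(q_1,\dots,q_m)$ of nonnegative numbers, let
\[
\sigma(Q)=\sum_{i=1}^{m-1}q_iq_{i+1}+\tau(q_1+q_m).
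\]
If $m=N$, place $Q$ on the path of $D_N$ and the values $\lambda,\beta\lambda$ on its hubs. The faces then have total weight $(1+\beta)\sigma(Q)$. Since $\lambda(D_N)\le\lambda$, inequality~\eqref{eq:test} gives
\begin{equation}\label{eq:path}
3(1+\beta)\sigma(Q)\le(1+\beta^3)\lambda^3+\sum_{i=1}^Nq_i^3.
\end{equation}

For $h\in\{a,b\}$, turn the link cycle of $h$ into a path on $N(h)\cap U$: delete the other vertex of $\{a,b\}$ if $ab\in E(G)$, and delete any one edge otherwise. Let $Q_h$ be the sequence of coordinates of $z$ along this path. Then
\begin{equation}\label{eq:split}
\sum_Fw(F)\le\sigma(Q_a)+\beta\sigma(Q_b)+S.
\end{equation}
Indeed, if $ab$ is an edge, with faces $abu$ and $abv$, then both paths have ends $u,v$. Their end terms contribute $\beta\lambda(z_u+z_v)$, which is the weight of these two faces, so equality holds. If $ab$ is not an edge, each deleted edge $uv$ has $z_uz_v\le\delta\lambda z_v<\tau(z_u+z_v)$, so~\eqref{eq:split} holds strictly.

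Extend $Q_h$ to length $N$ by inserting $|U\setminus N(h)|$ further copies of $z_{v_*}$ next to the entry of $v_*$. Each copy adds $3(1+\beta)z_{v_*}^2\ge1+z_{v_*}^3$ to the left side of~\eqref{eq:path}, and $z_{v_*}^3$ to the right side. Adding the cubes of the coordinates on $U\setminus N(h)$ to both sides and using~\eqref{eq:total}, we obtain
\[
3(1+\beta)\sigma(Q_h)+\sum_{u\in U\setminus N(h)}(1+z_u^3)\le\sum_{v\in V(G)}z_v^3=3\sum_Fw(F).
\]
Average the cases $h=a$ and $h=b$ with coefficients $1/(1+\beta)$ and $\beta/(1+\beta)$. Both coefficients are at least $1/3$, and each vertex of $X$ is nonadjacent to $a$ or to $b$. Hence
\[
3\sigma(Q_a)+3\beta\sigma(Q_b)+T/3\le3\sum_Fw(F).
\]
Comparing this with~\eqref{eq:split} proves the claim.
\end{proof}

\begin{claim}\label{cl:3link}
If $c\in C$ lies on a face $F\subseteq U$, then $F$ meets $X$, and $c$ has a neighbor $u\in X$ with $z_c\le2z_u^2$.
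\end{claim}

\begin{proof}
The vertices $a,b$ cut the link cycle of $c$ into two arcs. Let $av_1\cdots v_mb$ be the arc that contains the edge $F\setminus\{c\}$, so $m\ge2$. At most one of $v_1,\dots,v_m$ lies in $C$. For if $v_i,v_\ell\in C$ with $i<\ell$, then $av_\ell$ and $v_ib$ are chords of the link cycle with alternating ends. Both lie on the side of the cycle away from $c$, so they would cross.

It follows that $F$ meets $X$, and that some $u\in\{v_1,v_m\}$ lies in $X$. This vertex lies on a face $hcu$ with $h\in\{a,b\}$. By~\eqref{eq:total}, $z_u^3\ge x_hz_cz_u\ge z_cz_u/2$.
\end{proof}

\begin{claim}\label{cl:3upper}
$S\le36\,\delta T$.
\end{claim}

\begin{proof}
Define a vector $y$ by $y_a=y_b=0$ and
\[
y_u=1+z_u^3\quad(u\in X),\qquad y_c=\sum_{u\in N(c)\cap X}y_u\quad(c\in C).
\]
If some $u\in X$ had three neighbors in $C$, they would span a $K_{3,3}$ with $a,b,u$. Hence $\sum_vy_v\le3T$.

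Let $F\subseteq U$ be a face. It meets $X$ by Claim~\ref{cl:3link}, and $y_c\ge y_u$ whenever $c\in F\cap C$ and $u\in F\cap X$. So we can write $F=\{u,v,v'\}$, where $u\in X$ and $v'$ maximizes $y$ on $F$. Put $s=s_F(y)=\max\{y_u,y_v\}\ge1$. Then $z_u\le s^{1/3}$. Also $z_v\le2s^{2/3}$: this follows from $z_v\le s^{1/3}$ if $v\in X$, and from Claim~\ref{cl:3link} and the definition of $y_v$ if $v\in C$. Thus $w(F)=x_{v'}z_uz_v\le2\delta s_F(y)$, and Lemma~\ref{lem:second} gives $S\le2\delta\cdot6\cdot3T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
By Claims~\ref{cl:3lower} and~\ref{cl:3upper}, $T/9\le S\le36\,\delta T$. Since $\delta<1/324$, we have $S=T=0$. Thus $X=\emptyset$, and $ab\in E(G)$ because equality holds in Claim~\ref{cl:3lower}. Deleting $b$ from the link cycle of $a$ leaves a path through all of $U$, so $G$ contains $K_2+P_N$. Both graphs have $3N$ edges. Hence $G=K_2+P_N$ and $\HH(G)\cong D_{n-2}$.
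\end{proof}

\section{Concluding Remarks}\label{sec:remark}

The upper bound in Theorem~\ref{thm:main}$(c)$ holds in a wider class. Let $\HH$ be any $k$-uniform hypergraph with $n$ vertices and $t\ge1$ hyperedges whose vertex--hyperedge incidence graph is planar. The Hall argument in Lemma~\ref{lem:assign} still provides sets $\phi(F)$ of size $k-2$ that avoid $h_1,h_2$ and use each other vertex at most twice. Summing~\eqref{eq:theta} gives $\lambda(\HH)\le2^{1-2/k}t^{2/k}$, and Euler's formula gives $t\le2(n-2)/(k-2)$. So for $k$ and $n$ as in $(c)$, the face hypergraphs of balanced theta graphs have maximum spectral radius in this class as well.

Unlike $(c)$, part $(b)$ does not hold for all orders: Liu and O~\cite{LO} show that $D_6$ is not extremal for $n=8$. We have not tried to find the smallest orders from which $(a)$ and $(b)$ hold.

\section*{Declaration of generative AI and AI-assisted technologies in the manuscript preparation process}

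This manuscript, including its proofs, was written by Claude (Anthropic). No step relies on a computer calculation.

\end{document}
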